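\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\title{Self-Similar Gelation for the Coagulation Equation with Diagonal
Kernel, via a Follow-the-Leader Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solutions of Smoluchowski's coagulation equation with the diagonal kernel of
homogeneity $\gamma>1$ lose mass in finite time. Bonacini, Niethammer and
Vel\'azquez conjectured that a positive, rapidly decaying self-similar profile
exists for exactly one value of the scaling exponent, and they treated the
case of large $\gamma$. We prove the conjecture for every $\gamma>1$.
We also prove that this profile describes the approach to the gel time for all
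data on a dyadic chain of sizes with a finite exponential moment. The exponent
is anomalous: it never takes the value given by the classical scaling theory.
The proofs rest on reading the equation as a Follow-the-Leader model.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We consider a coagulation process in which a cluster can merge only with a
cluster of the same size. For $j\ge0$, let $n_j(t)$ be the concentration of
clusters of size $2^j$. If the merging rate has homogeneity $\gamma$,
Smoluchowski's equation reads
\[
\dot n_j=\tfrac12\,2^{\gamma(j-1)}n_{j-1}^2-2^{\gamma j}n_j^2,
\qquad n_{-1}\equiv0 .
\]
We assume $\gamma>1$ throughout, and we set
\[
k=2^{\gamma-1}>1,\qquad u_j=2^{\gamma j}n_j,\qquad m_j=2^jn_j=k^{-j}u_j .
\]
Then
\begin{equation}\label{eq:u}
\dot u_j=k\,u_{j-1}^2-u_j^2 .
\end{equation}
The equation with continuous sizes $\xi>0$ is
\begin{equation}\label{eq:f}
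\partial_tf(\xi,t)=\tfrac14(\xi/2)^{1+\gamma}f(\xi/2,t)^2
-\xi^{1+\gamma}f(\xi,t)^2 .
\end{equation}
It leads to the same system, since $\xi^{1+\gamma}f$ solves \eqref{eq:u}
along each chain $\xi=\theta2^j$.

The total mass $M(t)=\sum_jm_j(t)$ is not conserved for all times. The lost
mass, called the gel, and the \emph{gel time} are
\[
G(t)=M(0)-M(t),\qquad T=\sup\{t\ge0:\ G(t)=0\}.
\]
Let $Z_j(t)=M(0)-\sum_{i<j}m_i(t)$ be the mass which has reached size at least
$2^j$. Summing \eqref{eq:u} with the weights $k^{-j}$ gives
\begin{equation}\label{eq:FtL}
\dot Z_{j+1}=k^{-j}u_j^2=k^j\,(Z_j-Z_{j+1})^2,
\qquad Z_j(t)\downarrow G(t)\quad\text{as }j\to\infty .
\end{equation}
This is a \textbf{Follow-the-Leader} model. Car $j+1$ has position $Z_{j+1}$,
and its speed is set by the distance $m_j$ to car $j$. Gelation occurs when
the far end of the infinite queue starts to move.

\medskip

We look for solutions in which every car repeats the motion of its leader, on
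a time scale that is shorter by a factor $\lambda>1$. They have the form
\begin{equation}\label{eq:U}
U^{A,S}_j(t)=A\lambda^j\,H\big(A\lambda^j(S-t)\big),
\qquad j\in\mathbb Z,\quad t\le S,
\end{equation}
with parameters $A>0$ and $S\in\mathbb R$. These functions solve \eqref{eq:u}
if and only if $H$ solves a delay differential equation, namely
\begin{equation}\label{eq:H}
H'(x)=H(x)^2-\sigma H(x/\lambda)^2,\qquad H(0)=1,
\qquad \sigma=k/\lambda^2 .
\end{equation}
The condition $H(0)=1$ says that the size distribution has a finite, nonzero
limit at time $S$. Write
\[
\Phi(x)=xH(x),\qquad \lambda=2^{1/b}.
\]
The corresponding self-similar solution of \eqref{eq:f} is
\[
f(\xi,t)=\frac{\xi^{-1-\gamma}}{S-t}\,\Phi\big(A\xi^{1/b}(S-t)\big),
\]
and its typical cluster size is of order $(S-t)^{-b}$. We call $H$ a
\textbf{gelling profile} if
\[
H>0\ \text{ on }[0,\infty),\qquad \lim_{x\to\infty}\Phi(x)=0 .
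\]
No conservation law determines $b$. It has to be found together with $H$.

Gelation for diagonal kernels was studied in \cite{BP}, and for general
kernels in \cite{EMP}. For the multiplicative kernel, convergence to
self-similar form at the gel time is proved by the Laplace transform
\cite{MP}. For other gelling kernels, the classical scaling theory \cite{DE}
predicts $b=2/(\gamma-1)$ and a density decaying like $\xi^{-(\gamma+3)/2}$
at the gel time. Numerical and perturbative studies \cite{Lee,BF} point
instead to anomalous exponents; see also the survey \cite{Ley}. The long time
behavior of \eqref{eq:f} in the non-gelling range $\gamma<1$ is analyzed in
\cite{LNV}.

The closest earlier work is that of Bonacini, Niethammer and Vel\'azquez
\cite{BNV}. They studied the profile equation by shooting in $b$, conjectured
that a positive and rapidly decaying solution exists for a single value of
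$b$, and confirmed this picture for large $\gamma$. For general $\gamma$ they
discussed how the solution changes with $b$. We know of no proof of the
conjecture for the remaining values of $\gamma$, and of no result on
convergence to the profile for any $\gamma>1$.

In this paper we prove the following, for every $\gamma>1$.
\begin{itemize}
\item[(i)] There is exactly one exponent $b=b_*$ with a gelling profile. For
$2/(\gamma-1)<b<b_*$ the solution of \eqref{eq:H} changes sign, while for
$b>b_*$ it is positive and does not decay fast enough
(Theorem~\ref{th:main}).
\item[(ii)] Every nontrivial solution of \eqref{eq:u} whose initial data have
a finite exponential moment converges, after rescaling, to the gelling
profile as $t\uparrow T$ (Theorem~\ref{th:stab}).
\item[(iii)] One has $b_*>2/(\gamma-1)$. The gel grows like $(t-T)^\beta$,
with $\beta=b_*(\gamma-1)-1>1$ (Corollary~\ref{cor:exp}).
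\end{itemize}

The plan of the proof comes from Shen's work \cite{Shen} on traffic flow. There
a solution in which each car retraces the path of its leader is reduced to a
delay equation, which is solved by steps and controlled through an integral
identity. The profiles are shown not to cross, and a general solution is
followed by recording on which profile each car lies. For us this label is
$\lambda^{-j}u_j(T)$. Our solutions $U^{A,T}$ do cross each other, so we
replace the ordering by a count of crossings. This count is a version of the
discrete Lyapunov functions of \cite{Smi,MPS}. The phase plane argument in
Section~3 goes back to Kaplan and Yorke \cite{KY}. Counting intersections with
self-similar solutions that have the same singular time was used by Angenent
and Aronson \cite{AA} for the porous medium equation.

Section~2 contains three lemmas on the system \eqref{eq:u}. In Section~3 we
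classify the solutions of \eqref{eq:H} and construct a gelling profile.
Its stability is proved in Section~4. Uniqueness and the critical exponents
are deduced in Section~5, and Section~6 has some final comments.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Technical Lemmas}

Initial data for \eqref{eq:u} are nonnegative, not identically zero, and of
finite mass. We put $u_j\equiv0$ for $j<0$, so that \eqref{eq:u} holds for all
$j\in\mathbb Z$. Each equation is a scalar Riccati equation with nonnegative
forcing. Hence there is a unique solution, which is nonnegative and defined
for all $t\ge0$. By \eqref{eq:FtL}, the functions $Z_j$ and $G$ are
nondecreasing in $t$, and $G\ge0$.

\begin{definition}
Let $d$ be continuous on $[t_0,t_1]$. We denote by $N_+(d)$ the supremum of
the integers $m\ge0$ for which there are points $s_1<\dots<s_m$ in
$[t_0,t_1]$ with $(-1)^{i-1}d(s_i)>0$ for all $i$. We set $N_-(d)=N_+(-d)$.
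\end{definition}

Thus $N_+(d)=0$ means that $d\le0$, and $N_+(d)\le1$ means that $d$ is never
negative after having been positive. Since a longest alternating sequence
cannot be extended by the point $t_1$,
\begin{equation}\label{eq:parity}
N_+(d)=m<\infty\quad\Longrightarrow\quad(-1)^md(t_1)\le0 .
\end{equation}

\begin{lemma}[\textbf{Crossings}]\label{lm:cross}
Let $u$ and $U$ be nonnegative solutions of \eqref{eq:u} on $[t_0,t_1]$, and
let $d_j=u_j-U_j$. The following statements hold, and so do those obtained by
exchanging $u$ and $U$.
\begin{itemize}
\item[(a)] If $d_j(t_0)\le0$, then $N_+(d_j)\le N_+(d_{j-1})$.
\item[(b)] In all cases, $N_+(d_j)\le N_-(d_{j-1})+1$.
\item[(c)] If $d_j(t_0)<0$ and $d_{j-1}\le0$ on $[t_0,t_1]$, then $d_j<0$ on
$[t_0,t_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Subtracting the equations gives
\begin{equation}\label{eq:d}
\dot d_j=k(u_{j-1}+U_{j-1})\,d_{j-1}-(u_j+U_j)\,d_j .
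\end{equation}
Hence the derivative of $D=d_j\exp\int_{t_0}^t(u_j+U_j)$ is a nonnegative
multiple of $d_{j-1}$. This proves (c). Now let $d_j$ alternate in sign at
$s_1<\dots<s_m$, with $d_j(s_1)>0$. By the mean value theorem for $D$, the
function $d_{j-1}$ is negative somewhere in $(s_1,s_2)$, positive somewhere in
$(s_2,s_3)$, and so on. This proves (b). If $d_j(t_0)\le0$, then $d_{j-1}$ is
also positive somewhere in $(t_0,s_1)$, which proves (a).
\end{proof}

Part (a) contains the \emph{comparison principle}: if $u_J\le U_J$ on
$[t_0,t_1]$ and $u_j(t_0)\le U_j(t_0)$ for $j>J$, then $u_j\le U_j$ on
$[t_0,t_1]$ for all $j\ge J$. Following \cite{BC}, we apply it to $u(t)$ and
the solution $\kappa u(\kappa t)$ with $\kappa>1$, and find that
\begin{equation}\label{eq:BC}
t\mapsto t\,u_j(t)\quad\text{is nondecreasing.}
\end{equation}

The next lemma relates the gel time to the size of $u$.

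\begin{lemma}\label{lm:gel}
Let $C_k=2(1-k^{-1/2})^{-2}$.
\begin{itemize}
\item[(a)] If $u_j(t)>0$, then $G\big(t+C_k/u_j(t)\big)\ge m_j(t)/2$.
In particular $T<\infty$, and $u_j(t)\le C_k/(T-t)$ for all $j$ and all $t<T$.
\item[(b)] Let $1<\lambda<\sqrt k$. If $G(t_0)=0$ and $u_j\le C\lambda^j$ on
$[t_0,t_1]$ for all large $j$, then $G(t_1)=0$. In particular $T\ge t_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho=k^{-1/2}$ and $\mu_n=m_j(t)(1+\rho^n)/2$. We have $Z_j\ge\mu_0$ from
time $s_0=t$ on. Suppose that $Z_{j+n}\ge\mu_n$ from time $s_n$ on. By
\eqref{eq:FtL}, the function $y=\mu_n-Z_{j+n+1}$ then satisfies
$\dot y\le-k^{j+n}y^2$ while it is positive. Hence $Z_{j+n+1}\ge\mu_{n+1}$
from the time
\[
s_{n+1}=s_n+\frac1{k^{j+n}(\mu_n-\mu_{n+1})}
=s_n+\frac{2\rho^n}{(1-\rho)\,u_j(t)}
\]
on. Since $s_n\uparrow t+C_k/u_j(t)$ and $\mu_n\ge m_j(t)/2$, part (a)
follows. For (b), note that
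$G(t_1)-G(t_0)=\lim_j\int_{t_0}^{t_1}k^{-j}u_j^2\,dt=0$.
\end{proof}

Finally we describe the tail of a solution as $j\to\infty$.

\begin{lemma}[\textbf{Tails}]\label{lm:tail}
Let $u$ be a nonnegative solution of \eqref{eq:u} on an interval $I$.
\begin{itemize}
\item[(a)] For $t,t+\Delta\in I$ with $0<\Delta\le1$, and for $n\ge0$,
\[
u_{j+n}(t+\Delta)\ge\Big(\frac{\Delta}{16}\min\{u_j(t),1\}\Big)^{2^n}.
\]
\item[(b)] Assume that $I$ is open, and that $u_0(t)>0$ and
$\sup_{j\ge0}u_j(t)<\infty$ for each $t\in I$. Then the limit
\[
r(t)=-\lim_{j\to\infty}2^{-j}\log u_j(t)
\]
exists in $[0,\infty)$ for all but countably many $t\in I$, and $r$ is
nonincreasing.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\delta_0=\min\{u_j(t),1\}/2$ and $t_n=t+\Delta-2^{-n}\Delta$. Since
$\dot u_j\ge-u_j^2$, we have $u_j\ge\delta_0$ on $[t_0,t+\Delta]$. Suppose
that $u_{j+n-1}\ge\delta_{n-1}$ on $[t_{n-1},t+\Delta]$, with
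$\delta_{n-1}\le1$. Then $\dot u_{j+n}\ge\delta_{n-1}^2-u_{j+n}^2$ on that
interval. Therefore, on $[t_n,t+\Delta]$,
\[
u_{j+n}\ge\delta_{n-1}\tanh\big(2^{-n}\Delta\,\delta_{n-1}\big)
\ge2^{-n-1}\Delta\,\delta_{n-1}^2=:\delta_n .
\]
Since $\sum_{i\ge1}(i+1)2^{-i}=3$, we get
$2^{-n}\log\delta_n\ge\log(\delta_0\Delta/8)$. This proves (a).

Let $\underline r(t)\le\overline r(t)$ be the lower and upper limits of
$-2^{-j}\log u_j(t)$. They are nonnegative. In (a), take logarithms, divide by
$2^{j+n}$, and let first $n\to\infty$ and then $j\to\infty$. This gives
$\overline r(t')<\infty$ and $\overline r(t')\le\underline r(t)$ for $t<t'$.
The intervals $(\underline r(t),\overline r(t))$ are thus pairwise disjoint,
so only countably many of them are nonempty.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Profiles}

Picard iteration gives a unique solution of \eqref{eq:H} near $x=0$. It is
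continued by the method of steps, since on each interval $[x_1,\lambda x_1]$
the equation is an ODE with known forcing. On compact subsets of its interval
of existence, $H$ depends continuously on $\lambda$ in the $C^1$ norm. There
are two cases.

\subsection{Case 1: $\lambda\ge\sqrt k$.}

If $\lambda=\sqrt k$, then $\sigma=1$ and $H\equiv1$. This corresponds to the
classical exponent $b=2/(\gamma-1)$. If $\lambda>\sqrt k$, then $\sigma<1$ and
$H'(0)>0$. At a first zero of $H'$ we would have $H(x)>H(x/\lambda)>0$, and
\eqref{eq:H} would give $H'(x)>0$. Thus $H$ increases as long as it exists.
There is no gelling profile in Case~1.

\subsection{Case 2: $1<\lambda<\sqrt k$.}

\subsubsection{The initial value problem.}

\begin{lemma}\label{lm:id}
The solution satisfies $H'<0$ up to and including its first zero, if there is
one. If $H$ has no zero, then it is defined on $[0,\infty)$, and
\begin{equation}\label{eq:id}
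H(x)=\frac k\lambda\int_{x/\lambda}^\infty H^2\,dy-\int_x^\infty H^2\,dy,
\qquad \Phi(x)\le\frac1{\lambda-1}.
\end{equation}
\end{lemma}

\begin{proof}
Now $\sigma>1$, so $H'(0)<0$. If $H'$ first vanished at a point with
$H(x)\ge0$, then $H(x)<H(x/\lambda)$ and \eqref{eq:H} would give $H'(x)<0$.
This proves the first claim.

If $H$ has no zero, then $0<H\le1$ and $H$ is global. Moreover
$H'\le-(\sigma-1)H^2$, so $H^2$ is integrable and $H(\infty)=0$. Integrating
\eqref{eq:H} over $(x,\infty)$ gives the identity. Since $k/\lambda>\lambda>1$,
it implies
\[
H(x)\ge\lambda\int_{x/\lambda}^xH^2\,dy\ge(\lambda-1)\,xH(x)^2 .
\qedhere
\]
\end{proof}

We pass to a logarithmic variable. Let $\varphi(s)=\Phi(e^s)$ and
$L=\log\lambda$. Then
\begin{equation}\label{eq:phi}
\varphi'(s)=\varphi(s)+\varphi(s)^2-k\,\varphi(s-L)^2 .
\end{equation}
The constant solutions are $0$ and $E=1/(k-1)$. Let $I=(-\infty,s_0)$, with
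$s_0\le\infty$, be the largest interval of this form on which $\varphi>0$.
Since $\Phi'(0)=1$, we have $\varphi'>0$ near $-\infty$.

\begin{lemma}[\textbf{Non-crossing}]\label{lm:plane}
The curve $s\mapsto(\varphi(s),\varphi'(s))$ is injective on $I$. The zeros of
$\varphi'$ in $I$ are simple and more than $L$ apart. If there are at least
two of them, then $s_0=\infty$ and $\liminf_{s\to\infty}\varphi(s)>0$.
\end{lemma}

\begin{proof}
Let $y$ be either $\varphi'$, or $\varphi(\cdot+\delta)-\varphi$ on
$(-\infty,s_0-\delta)$ for some $\delta>0$. In both cases $y>0$ near
$-\infty$, and
\[
y'(s)=p(s)\,y(s)-q(s)\,y(s-L),\qquad q>0,
\]
with continuous coefficients. Suppose that $y(s_1)=0$ and $y>0$ on
$[s_1-L,s_1)$. Then $y\exp(-\int p)$ has a negative derivative on
$[s_1,s_1+L)$. So the zero is simple and $y<0$ on $(s_1,s_1+L]$, as far as $y$
is defined. The next zero therefore satisfies the same hypothesis with the
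opposite sign. By induction, all zeros of $y$ are simple and more than $L$
apart. A self-intersection of the curve would be a double zero of some
$\varphi(\cdot+\delta)-\varphi$, so the first two claims follow.

The zeros of $\varphi'$ cut the curve into consecutive arcs
$\Gamma_0,\Gamma_1,\dots$, alternately above and below the $\varphi$-axis.
Each arc is a graph over an interval of that axis. The arc $\Gamma_0$ lies
over $(0,\alpha_1]$, where $\alpha_1$ is the first maximum of $\varphi$.
Suppose that $\Gamma_1$ ends at a minimum $\alpha_2\in(0,\alpha_1)$. Then
$\Gamma_2$ starts at $(\alpha_2,0)$, strictly below $\Gamma_0$. It cannot
reach the abscissa $\alpha_1$, where $\Gamma_0$ returns to the axis, because
the two graphs would then meet. If $\Gamma_2$ ends, it does so at some
$\alpha_3\in(\alpha_2,\alpha_1)$. For the same reason $\Gamma_3$ cannot reach
the abscissa $\alpha_2$. Continuing in this way, we see that $\varphi$ remains
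in $[\alpha_2,\alpha_1]$ after its first maximum. Hence $s_0=\infty$.
\end{proof}

Let $\mathcal Z$ be the set of $\lambda\in(1,\sqrt k)$ for which $H$ has a
zero. The first zero is simple by Lemma~\ref{lm:id}, so $\mathcal Z$ is open.

\begin{theorem}\label{th:alt}
Let $\lambda\in(1,\sqrt k)\setminus\mathcal Z$. Then exactly one of the
following holds.
\begin{itemize}
\item[(a)] $H$ is a gelling profile, and $\Phi$ increases to a single maximum
and then strictly decreases.
\item[(b)] $\liminf_{x\to\infty}\Phi(x)>0$, and a neighborhood of $\lambda$ is
disjoint from $\mathcal Z$.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Suppose that $\varphi'$ has at least two zeros. Then on some
compact interval $[0,X]$ we have $H>0$, while $\Phi'$ takes a positive, a
negative and again a positive value. This persists for nearby $\lambda$, and
Lemma~\ref{lm:plane} gives (b).

Otherwise $\varphi$ is eventually strictly monotone, and it is bounded by
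\eqref{eq:id}. Its limit is a constant solution of \eqref{eq:phi}. If the
limit is $0$, then (a) holds. It remains to prove (b) when the limit is $E$.

\textbf{Step 2.} Let $y=\varphi-E$. For large $s$, the function $y$ has a
fixed sign and $|y|$ decreases to $0$. By \eqref{eq:phi},
\[
\frac{d}{ds}\Big[y(s)-k\int_{s-L}^s(\varphi^2-E^2)\,ds'\Big]
=-(k-1)\,\varphi(s)\,y(s).
\]
The bracket tends to $0$ at infinity, so it has the sign of $y$ for large $s$.
Hence
\[
|y(s)|\ge k\int_{s-L}^s(\varphi+E)\,|y|\,ds'
\ge kL\,\big(2E-o(1)\big)\,|y(s)| ,
\]
and we conclude that $2kEL\le1$.

\textbf{Step 3.} The linearization of \eqref{eq:phi} at $E$ has the
characteristic equation
\[
\mu+1=2kE\,(1-e^{-\mu L}).
\]
A root with $\operatorname{Re}\mu\ge0$ would satisfy
$|\mu+1|\le2kEL|\mu|\le|\mu|$, which is impossible. So the linearized equation
is exponentially stable.

We use the following form of the principle of linearized stability \cite{HV}.
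If a linear autonomous delay equation is exponentially stable, then the
stability estimate persists under perturbations bounded by a sufficiently
small multiple of the sup norm of the solution over the last delay interval.
After the rescaling $s=L\tau$, the delay equals $1$ and $L$ becomes a factor
on the right-hand side. A small change of $L$ and the quadratic terms are then
perturbations of this kind. Hence there is $\eta>0$ such that, for all
$\lambda'$ near $\lambda$, a solution that is within $\eta$ of $E$ on one
delay interval stays above $E/2$ afterwards. By continuous dependence, the
solution $\varphi$ belonging to $\lambda'$ is positive until it has spent a
delay interval within $\eta$ of $E$. Thus $\lambda'\notin\mathcal Z$.
\end{proof}

\subsubsection{The boundary value problem.}

\begin{theorem}[\textbf{Existence}]\label{th:ex}
The set $\mathcal Z$ contains all $\lambda<\sqrt k$ close to $\sqrt k$, and no
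$\lambda$ close to $1$. It therefore has a boundary point in $(1,\sqrt k)$. At
every such point, $H$ is a gelling profile.
\end{theorem}

\begin{proof}
As $\lambda\uparrow\sqrt k$, we have $H\to1$ locally uniformly. The bound on
$\Phi$ in \eqref{eq:id} then fails at $x=2/(\sqrt k-1)$, so $H$ must have a
zero.

Next let $\lambda$ be so close to $1$ that $4k(\lambda-1)<\sigma-1$. Put
$Q(x)=H(x/\lambda)/H(x)$. As long as $H>0$ and $Q\le2$, we have
\[
\sigma-1\le(1/H)'=\sigma Q^2-1\le4k .
\]
It follows that $H(x)\ge1/(1+4kx)$ and
\[
Q(x)-1=H(x/\lambda)\Big[\frac1{H(x)}-\frac1{H(x/\lambda)}\Big]
\le\frac{4k(\lambda-1)}{\sigma-1}<1 .
\]
By continuation these bounds hold for all $x$, and so
$\lambda\notin\mathcal Z$.

A boundary point of the open set $\mathcal Z$ does not belong to $\mathcal Z$
and cannot satisfy alternative (b) of Theorem~\ref{th:alt}. So it
satisfies~(a).
\end{proof}

Gelling profiles decay exponentially in the cluster size, which is
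proportional to $x^b$.

\begin{lemma}\label{lm:decay}
For a gelling profile there are constants $c,C>0$ such that
\begin{equation}\label{eq:decay}
\Phi(x)\le Ce^{-cx^b},\qquad H(x)\ge e^{-C(1+x^b)},\qquad x\ge0 .
\end{equation}
Moreover, the limit $R(x)=-\lim_j2^{-j}\log H(\lambda^jx)$ exists for all but
countably many $x>0$. It is positive, finite and nondecreasing, and
$R(\lambda x)=2R(x)$.
\end{lemma}

\begin{proof}
Let $P(x)=\sup_{y\ge x}\Phi(y)$. The identity \eqref{eq:id} gives
$P(x)\le kP(x/\lambda)^2$. Choose $x_1$ with $kP(x_1)<1$. Then
$kP(\lambda^nx_1)\le(kP(x_1))^{2^n}$. Since $\lambda^{nb}=2^n$, this is the
first bound. Lemma~\ref{lm:tail}(a), applied to $U^{1,2}$ with $j=0$, $t=0$
and $\Delta=1$, gives $\lambda^nH(\lambda^n)\ge c_1^{2^n}$ for some $c_1>0$.
As $H$ is decreasing, the second bound follows. The statements about $R$
follow from \eqref{eq:decay} and from Lemma~\ref{lm:tail}(b) applied to
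$U^{1,0}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stability of the Gelling Profile}

In this section $H$ is any gelling profile, with its parameter
$\lambda\in(1,\sqrt k)$. We do not yet know that it is unique. Note that
\[
0<U_j^{A,S}(t)\le A\lambda^j=U_j^{A,S}(S)\qquad\text{for }t\le S .
\]

\begin{theorem}\label{th:stab}
Let $u$ solve \eqref{eq:u} with nontrivial initial data satisfying
\begin{equation}\label{eq:data}
0\le u_j(0)\le C_0\exp(-c_02^j),\qquad j\ge0,
\end{equation}
for some $c_0,C_0>0$. Then $0<T<\infty$, and there is $A_*\in(0,\infty)$ such
that
\begin{gather}
\lim_{j\to\infty}\lambda^{-j}u_j(T)=A_*,\label{eq:lim}\\
\lim_{t\uparrow T}\ \sup_j\Big|(T-t)\,u_j(t)
-\Phi\big(A_*\lambda^j(T-t)\big)\Big|=0 .\label{eq:conv}
\end{gather}
\end{theorem}

Condition \eqref{eq:data} holds exactly when $\sum_je^{c2^j}n_j(0)<\infty$ for
some $c>0$. It includes monodisperse data.

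\begin{proof}
After a shift of the index we may assume that $u_0(0)>0$. Then $u_j(t)>0$ for
all $j\ge0$ and $t>0$. We write $a_j=\lambda^{-j}u_j(T)$.

\medskip
\textbf{Step 1.} We choose a starting time. With $C$ as in \eqref{eq:decay},
fix $x_1>0$ such that $Cx_1^b\le c_0$, and put $S=x_1/A$. For $A$ large,
\[
U_j^{A,S}(0)\ge Ae^{-C}\exp(-c_02^j)\ge u_j(0),\qquad j\ge0 .
\]
By comparison, $u\le U^{A,S}$ on $[0,S]$. Lemma~\ref{lm:gel} gives
$S\le T<\infty$, and it shows that Lemma~\ref{lm:tail}(b) applies to $u$ on
$(0,T)$. By \eqref{eq:decay}, the rate $r(t)$ of $u$ is positive for $t<S$.
Fix $t_0\in(0,S)$ at which this rate exists, and set
\[
r_0=r(t_0)\in(0,\infty),\qquad \tau=T-t_0 .
\]

In the next two steps, $U=U^{A,T}$ for a suitable $A$, and $d_j=u_j-U_j$.
Crossings are counted on $[t_0,T]$. For $\kappa>0$ we also use the solution
\[
\widetilde U(t)=\kappa\,U\big(t_0+\kappa(t-t_0)\big)=U^{\kappa A,T_\kappa}(t),
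\qquad T_\kappa=t_0+\tau/\kappa .
\]
For a fixed $j$, a strict inequality between $u_j$ and $U_j$ on $[t_0,T]$
implies the same inequality between $u_j$ and $\widetilde U_j$ on
$[t_0,T_\kappa]$, provided that $\kappa$ is close to $1$.

\medskip
\textbf{Step 2.} We claim that $\sup_ja_j<\infty$. Lemma~\ref{lm:tail}(a)
gives $u_j(t_0)\ge c_1^{2^j}$ for all $j\ge0$, with $c_1>0$. By
\eqref{eq:decay}, $U_j(t_0)\le(C/\tau)\exp(-c(A\tau)^b2^j)$. Fix $A$ so large
that
\[
u_j(t_0)\ge2U_j(t_0)\qquad\text{for all }j\ge0 .
\]
Since $d_{-1}=-U_{-1}<0$, we have $N_-(d_{-1})=1$. Lemma~\ref{lm:cross}(a)
then gives $N_-(d_j)\le1$ for all $j\ge0$.

Suppose that $d_j(T)>0$ for some $j\ge0$. Then $d_j\ge0$ on $[t_0,T]$, and
$d_{j+1}>0$ there by Lemma~\ref{lm:cross}(c). Take $\kappa\in(1,2)$ close to
$1$. Then $u_{j+1}>\widetilde U_{j+1}$ on $[t_0,T_\kappa]$, and
$u_i(t_0)\ge\widetilde U_i(t_0)$ for all $i\ge0$. By comparison,
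$u_i(T_\kappa)\ge\kappa A\lambda^i$ for all $i>j$. Since $T_\kappa<T$, this
contradicts Lemma~\ref{lm:gel}(a). Hence $a_j\le A$ for all $j$.

\medskip
\textbf{Step 3.} We claim that $\liminf_ja_j>0$. By the choice of $t_0$ and by
\eqref{eq:decay},
\begin{align*}
\frac{u_{j+1}(t_0)}{u_j(t_0)}&=\exp\big(-(r_0+o(1))\,2^j\big),\\
\frac{U_{j+1}(t_0)}{U_j(t_0)}&\ge H(A\lambda^{j+1}\tau)
\ge\exp\big(-C-2C(A\tau)^b2^j\big).
\end{align*}
Hence there is an index $J\ge0$ such that, for every sufficiently small $A$,
the ratio $u_j(t_0)/U_j(t_0)$ strictly decreases to $0$ for $j\ge J$. Take $A$
so small that also $A\lambda^J<\min_{[t_0,T]}u_J$. Then $d_J>0$ on $[t_0,T]$.

Let $J'\ge J$ be the last index with $d_{J'}(t_0)\ge0$. By comparison
$d_{J'}\ge0$ on $[t_0,T]$, so $N_+(d_{J'})\le1$. Since $d_j(t_0)<0$ for
$j>J'$, Lemma~\ref{lm:cross}(a) gives
\begin{equation}\label{eq:one}
N_+(d_j)\le1\qquad\text{for all }j>J' .
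\end{equation}

Suppose that $d_j(T)<0$ for some $j>J'$. Then $d_j\le0$ on $[t_0,T]$, and
$d_{j+1}<0$ there. Take $\kappa<1$ close to $1$. Then
$u_{j+1}<\widetilde U_{j+1}$ on $[t_0,T_\kappa]$. The monotonicity of the
ratio gives $u_i(t_0)<\widetilde U_i(t_0)$ for all $i>j$. By comparison,
$u_i\le\kappa A\lambda^i$ on $[t_0,T_\kappa]$ for all $i>j$.
Lemma~\ref{lm:gel}(b) now gives $T\ge T_\kappa$, whereas $T_\kappa>T$. This
contradiction shows that $a_j\ge A$ for all $j>J'$.

\medskip
\textbf{Step 4.} We prove \eqref{eq:lim}. Call $A>0$ \emph{regular} if there
is $t_*\in(0,T)$ such that $u_j(t_*)-U_j^{A,T}(t_*)$ has the same strict sign
for all large $j$. The rate of $U^{A,T}$ at time $t$ is $R(A(T-t))$. So if $A$
is not regular, then $r(t)=R(A(T-t))$ for all but countably many $t\in(0,T)$.

At most one value of $A$ is not regular. Indeed, if $A$ and $\nu A$ were two
such values with $\nu>1$, then $R(\nu x)=R(x)$ for all but countably many
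small $x>0$. Choosing $n$ with $\nu^n\ge\lambda$, we would find an $x$ with
\[
R(x)=R(\nu^nx)\ge R(\lambda x)=2R(x),
\]
contrary to $0<R(x)<\infty$.

Let $A$ be regular, let $d_j=u_j-U_j^{A,T}$, and count crossings on $[t_*,T]$.
All the numbers $N_\pm(d_j)$ are finite, by Lemma~\ref{lm:cross}(b) and
induction from $j=-1$. Suppose that $d_j(t_*)<0$ for large $j$; the other case
is symmetric. By Lemma~\ref{lm:cross}(a), the integers $N_+(d_j)$ are
eventually nonincreasing, hence eventually constant. By \eqref{eq:parity},
either $a_j\ge A$ for all large $j$, or $a_j\le A$ for all large $j$.

Thus no regular value lies strictly between $\liminf a_j$ and $\limsup a_j$.
The sequence therefore converges, and its limit $A_*$ is positive and finite
by Steps~2 and~3.

\medskip
\textbf{Step 5.} We prove \eqref{eq:conv}. By \eqref{eq:BC} and Step~2,
\begin{equation}\label{eq:bd}
u_j(t)\le2u_j(T)\le C\lambda^j\qquad\text{for }t\in[T/2,T].
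\end{equation}
Put $x_j(t)=\lambda^j(T-t)$ and
$\varepsilon_j=\sup_{i\le j}\lambda^{i-j}|a_i-A_*|$. The sequence
$\varepsilon_j$ is bounded and tends to $0$ as $j\to\infty$. Consider
\eqref{eq:d} with $U=U^{A_*,T}$, for the indices $i\le j$. This is a closed
linear system whose coefficients are bounded by $C\lambda^j$. Gronwall's
inequality, applied backward from $T$ to $\sup_{i\le j}|d_i|$, gives
\begin{equation}\label{eq:gron}
\big|(T-t)\,u_j(t)-\Phi(A_*x_j(t))\big|
\le\varepsilon_j\,x_j(t)\,e^{Cx_j(t)},\qquad t\in[T/2,T].
\end{equation}
For any fixed $X$, the right-hand side tends to $0$ as $t\uparrow T$,
uniformly over the indices with $x_j(t)\le X$.

For the other indices, fix $A<A_*$ as in Step~3. Let $X$ be so large that $AX$
lies beyond the maximum point of $\Phi$. Then $\Phi(A_*X)<\Phi(AX)$. By
\eqref{eq:gron}, for all large $j$ we have $u_j<U_j^{A,T}$ at the time
$T-X\lambda^{-j}$. By \eqref{eq:one}, $u_j\le U_j^{A,T}$ at all earlier times
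$t\ge t_0$. When $t$ is close to $T$, the condition $x_j(t)\ge X$ forces $j$
to be large, and so
\[
0\le(T-t)\,u_j(t)\le\Phi(Ax_j(t))\le\Phi(AX).
\]
For these indices also $0\le\Phi(A_*x_j(t))\le\Phi(AX)$. The upper limit of
the supremum in \eqref{eq:conv} is therefore at most $\Phi(AX)$. Letting
$X\to\infty$ completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness and Critical Exponents}

We can now settle the conjecture of \cite{BNV}.

\begin{theorem}\label{th:main}
For every $\gamma>1$ there is a number $b_*>2/(\gamma-1)$ such that the
solution of \eqref{eq:H} with $\lambda=2^{1/b}$ behaves as follows.
\begin{itemize}
\item[(a)] If $0<b\le2/(\gamma-1)$, then $H$ is nondecreasing.
\item[(b)] If $2/(\gamma-1)<b<b_*$, then $H$ changes sign.
\item[(c)] If $b=b_*$, then $H$ is a gelling profile and satisfies
\eqref{eq:decay}.
\item[(d)] If $b>b_*$, then $H>0$, $\Phi$ is bounded, and
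$\liminf_{x\to\infty}\Phi(x)>0$.
\end{itemize}
In particular, there is exactly one gelling profile.
\end{theorem}

\begin{proof}
Part (a) is Case~1 of Section~3. Let $u$ be the solution with monodisperse
data, and let $T$ be its gel time. If $\lambda$ carries a gelling profile,
Theorem~\ref{th:stab} gives
\[
\lambda=\lim_{j\to\infty}u_j(T)^{1/j}.
\]
The right-hand side does not depend on the profile, so there is at most one
such $\lambda$. By Theorem~\ref{th:ex} there is exactly one, say
$\lambda_*=2^{1/b_*}$, and it is the only boundary point of $\mathcal Z$ in
$(1,\sqrt k)$. The same theorem then gives $\mathcal Z=(\lambda_*,\sqrt k)$.
This proves (b) and (c). Part (d) follows from Theorem~\ref{th:alt} and
\eqref{eq:id}.
\end{proof}

\begin{corollary}\label{cor:exp}
Under the assumptions of Theorem~\ref{th:stab},
\[
n_j(T)\sim A_*\,(2^j)^{-\gamma+1/b_*}\qquad\text{as }j\to\infty .
\]
Moreover, there are constants $c,C>0$ such that, for $t>T$ close to $T$,
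\[
c\,(t-T)^\beta\le G(t)\le C\,(t-T)^\beta,
\qquad\beta=b_*(\gamma-1)-1>1 .
\]
\end{corollary}

\begin{proof}
The first claim restates \eqref{eq:lim}. Write $\lambda=\lambda_*$, so that
$(\lambda/k)^j=\lambda^{-j\beta}$. For large $j$, Lemma~\ref{lm:gel}(a) and
\eqref{eq:lim} give
\[
G\big(T+2C_k\lambda^{-j}/A_*\big)\ge\tfrac14A_*\,\lambda^{-j\beta}.
\]
Since $G$ is nondecreasing, the lower bound follows.

Next let $a=\sup_i\lambda^{-i}u_i(T)$ and
$B(t)=\max_{0\le i\le j}\lambda^{-i}u_i(t)$. By \eqref{eq:u},
\[
B(t)\le a+k\lambda^j\int_T^tB^2\,ds,\qquad t\ge T .
\]
Hence $B\le2a$ up to the time $t_j=T+\lambda^{-j}/(2ka)$. We have $G(T)=0$ by
\eqref{eq:bd} and Lemma~\ref{lm:gel}(b). Therefore \eqref{eq:FtL} gives
\[
G(t_j)\le Z_{j+1}(t_j)=\sum_{i>j}m_i(T)+\int_T^{t_j}k^{-j}u_j^2\,dt
\le C\lambda^{-j\beta}.
\]
The upper bound follows, again because $G$ is nondecreasing.
\end{proof}

In terms of the density in \eqref{eq:f}, the power law at the gel time is
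$\xi^{-(\gamma+1-1/b_*)}$. Since $b_*>2/(\gamma-1)$, it is strictly steeper
than the classical law $\xi^{-(\gamma+3)/2}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding Remarks}

For the diagonal kernel, we have shown that the gelling profile exists and is
unique for every $\gamma>1$, and that it attracts all data with exponential
tails on a dyadic chain. As far as we know, this is the first proof of
convergence to a self-similar gelling solution with an anomalous exponent for
Smoluchowski's equation.

Theorem~\ref{th:stab} concerns one chain of sizes $\theta2^j$. Different
chains do not interact, and each has its own gel time and its own constant
$A_*$. For general discrete or continuous data, the theorem applies separately
to each chain that has a smallest occupied size and satisfies
\eqref{eq:data}. The exponent and the profile are the same on all of them.

Some decay of the data is needed. The solutions in Theorem~\ref{th:main}(d)
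have $u_j(0)$ bounded and bounded away from zero for large $j$, and they scale
with other exponents. We expect that the condition $u_j(0)\to0$ could replace
\eqref{eq:data}, but we have not proved this.

Finally, the count of crossings relies on the fact that each size is fed only
by the preceding one. For kernels that let different sizes merge, this
Follow-the-Leader structure is lost, and our results do not cover them.

\end{document}
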